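\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\pf}{P r o o f. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The nonstationary Stokes system in a cone with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Dirichlet problem for the nonstationary Stokes system is solved in a three-dimensional cone which may have
finitely many edges with arbitrary angles in $(0,2\pi)$. We prove existence, uniqueness and maximal regularity in
weighted $L_q(L_p)$ Sobolev spaces for all $1<p,q<\infty$. The conditions on the weights at the vertex and at the
edges are necessary and sufficient for the finite energy solution to satisfy the maximal regularity estimate.
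\end{abstract}

\section*{Introduction}

Let $K\subset\R^3$ be a cone with edges $M_1,\dots,M_N$, $N\ge0$, and edge angles $\theta_1,\dots,\theta_N$.
Its faces may be curved. We study the problem
\begin{eqnarray}
&&\partial_tu-\Delta u+\nabla P=f,\quad -\nabla\cdot u=g\ \mbox{ in }K\times\R_+,\label{st1}\\
&&u=0\ \mbox{ on }\partial K\times\R_+,\quad u|_{t=0}=0.\label{st2}
\end{eqnarray}
Our aim is to find the power weights for which $\partial_tu$, $\nabla^2u$ and $\nabla P$ are as integrable as $f$.

For cones without edges, Kozlov and Rossmann \cite{KR1} solved this problem in $L_2$ spaces with the weight $|x|^\beta$, where
\[
\tfrac12-\lambda_1^+<\beta<\min\big(\mu_2^++\tfrac12,\,\lambda_1^++\tfrac32\big),\quad\beta\ne\tfrac12 .
\]
Here $\lambda_1^+$ and $\mu_2^+$ are the first positive eigenvalues of the pencils of the stationary Stokes system and of
the Neumann Laplacian. They enlarged this interval in \cite{KR2} when $\lambda_1^+=1$ is simple, and developed an
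$L_p$ theory for such cones in \cite{KR3}. Plane angles and polygons were treated by Rossmann \cite{R1,R2}.
In bounded Lipschitz and $C^1$ domains there are unweighted resolvent and maximal regularity estimates for the Stokes
operator \cite{S1,KW,S2,Li}, which do not control $\nabla^2u$ and $\nabla P$ separately. Such control is obtained in
\cite{BG} under multiplier conditions on the boundary. The stationary system in domains with edges and vertices
is well understood \cite{MP,Da,MR}, but we know of no corresponding weighted theory for (\ref{st1}), (\ref{st2}) when $N\ge1$.

Let $r=|x|$, and let $r_k$ and $\rho$ be the distances from $M_k$ and from $S=\{0\}\cup M_1\cup\dots\cup M_N$.
We use the spaces $V^l=V^{l,p}_{\beta,\delta}(K)$ with the norm
\[
\|u\|_{V^l}=\sum_{|\alpha|\le l}\|w\,\rho^{|\alpha|-l}\partial^\alpha u\|_{L_p(K)},\qquad
w=r^\beta\prod_{k=1}^N\Big(\frac{r_k}r\Big)^{\delta_k}.
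\]
The main result (Theorem \ref{main}) gives a unique solution with
\[
u\in L_q(\R_+,V^2),\qquad \partial_tu,\ \nabla P\in L_q(\R_+,V^0)
\]
for all $1<p,q<\infty$, provided that
\begin{eqnarray}
&&\max(2-\Lambda_0,\,1-\kappa_0)<\beta+3/p<\min(3+\Lambda_0,\,2+\kappa_0),\label{C0}\\
&&2-\Lambda_k<\delta_k+2/p<1+\kappa_k,\qquad k=1,\dots,N.\label{Ck}
\end{eqnarray}
Here $\kappa_0=\mu_2^+$. The number $\Lambda_0$ equals $\lambda_1^+$, unless $\lambda_1^+=1$ is simple, in which
case it is the real part of the next eigenvalue. At the edges, $\kappa_k=\min(1,\pi/\theta_k)$ and $\Lambda_k=\Lambda(\theta_k)$, where
\begin{equation}\label{Lam}
\Lambda(\theta)=\begin{cases}\min(2,\pi/\theta),&\theta\le\pi,\\
\mbox{the least positive root of }\sin\lambda\theta+\lambda\sin\theta=0,&\theta>\pi.\end{cases}
\end{equation}
For every cone and every $p$, the values $\beta+3/p=2$, $\delta_k+2/p=3/2$ are admissible.
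If one of the inequalities (\ref{C0}), (\ref{Ck}) fails, then so does the estimate for the finite energy solution
(Theorem \ref{sharp}).

For $N=0$ the result overlaps with \cite{KR1,KR2,KR3}. If moreover $p=q=2$, then (\ref{C0}) is the range of
\cite{KR1,KR2}, together with those of the values $\beta=\pm\frac12,\frac52$ excluded there which lie between its endpoints. These values
cause no trouble because we estimate $\nabla P$ instead of $P$ and take $g$ in divergence form, as in \cite{So}.

Sections 1 and 2 concern the problem
\begin{equation}\label{par}
su-\Delta u+\nabla P=f,\quad-\nabla\cdot u=g\ \mbox{ in }K,\qquad u=0\ \mbox{ on }\partial K\setminus S,
\end{equation}
where $\re s\ge0$. The key step is a point estimate, uniform in $s$, for local solutions of the homogeneous system
(Section 1). On scales below $|s|^{-1/2}$ such a solution is close to a stationary flow. On larger scales it is close to the
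gradient of a harmonic function with zero Neumann data. We use this through a compactness scheme of the kind
introduced in homogenization by Avellaneda and Lin \cite{AL}; it treats vertex, edges and faces alike.
Section 2 turns the point estimate into weighted bounds. Deriving $L_p$ bounds for the Stokes resolvent from local
estimates is an idea of Shen \cite{S1}, extended to square functions in \cite{KW}. Our passage through kernel
estimates follows the stationary theory \cite{MP,MR}. Section 3 treats (\ref{st1}), (\ref{st2}).

\section{Local estimates for the parameter-dependent problem}

\subsection{The cone and some known facts}

Let $K=\{x:\,x/|x|\in\Omega\}$, where $\Omega\subset S^2$ is a domain with nonempty boundary. We assume that near each
$\xi\in\partial\Omega$ some $C^2$ chart, with isometric differential at $\xi$, maps $\Omega$ onto a plane angle of opening
$\theta(\xi)\in(0,2\pi)$ and $\xi$ to its vertex. Let $\xi_1,\dots,\xi_N$ be the points with $\theta_k=\theta(\xi_k)\ne\pi$, and let
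$M_k=\{t\xi_k:\,t\ge0\}$. The dihedron $K^\theta$ of opening $\theta$, with the $x_3$-axis as its edge, is such a cone.

We put $d(x)={\rm dist}(x,\partial K)$, so that $d\le\rho\le r_k\le r$. Further,
\[
B_R=B(0,R),\qquad K_R=\{x\in K:\,R<r<2R\},\qquad m(t)=m_s(t)=|s|+t^{-2}.
\]
By $\zeta=\zeta(r)$ we denote a smooth function equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.
Constants $c$ do not depend on $s$, and $\sim$ means a two-sided estimate with such constants.

The cone is locally Lipschitz outside the origin, and a point has capacity zero. Hence $H^1(\R^3)$ functions vanishing
outside $K$ belong to $H^1_0(K)$, and the restrictions of $C_0^\infty(\R^3)$ functions are dense in $H^1(K)$.
Moreover, there is $L\ge2$ such that for all $z\in\overline K$, $R>0$ one can find a John domain $\mathcal D$, with uniformly
bounded John constant, satisfying
\begin{equation}\label{john}
K\cap B(z,R)\subset\mathcal D\subset K\cap B(z,LR).
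\end{equation}
Indeed, one takes a ball or the part of $K$ in a Lipschitz coordinate cylinder if $R/|z|$ is small, and $K\cap B_{|z|+R}$ otherwise.

We use the following facts, in which $1<q<\infty$ is arbitrary.

\medskip
(F1) In a bounded John domain $\mathcal D$ there is a linear operator $\mathcal B$, defined on functions of mean zero, such that
$\nabla\cdot\mathcal B\phi=\phi$, $\mathcal B\phi\in W_0^{1,q}(\mathcal D)$ and $\|\nabla\mathcal B\phi\|_{L_q}\le c\|\phi\|_{L_q}$.
It preserves $C_0^\infty$, and $c$ depends only on $q$ and the John constant \cite{DRS}. By duality, the $L_q$ norm of a function modulo
constants is controlled by the $W^{-1,q}$ norm of its gradient. In a Lipschitz domain, $\mathcal B$ can be chosen
continuous also from $W_0^{1,q}$ to $W_0^{2,q}$ \cite[Section III.3]{Ga}.

(F2) In a bounded $C^2$ domain, the problem (\ref{par}) with $s=0$, $f\in L_q$, $g\in W^{1,q}$, $\int g=0$ has a
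unique solution in $W^{2,q}\times(W^{1,q}/\mathbb C)$, and it depends continuously on the data \cite[Section IV.6]{Ga}.

(F3) Let $u$ be a weak solution of (\ref{par}) with $s=0$, $g=0$. Let $\nu>0$ satisfy $\nu(x)\sim\nu(y)$ for $|x-y|\le\rho(x)/2$. Then
\[
\big\|\nu\,(|\nabla^2u|+\rho^{-1}|\nabla u|+|\nabla P|)\big\|_{L_q(K)}\le c\,\big\|\nu\,(|f|+\rho^{-2}|u|)\big\|_{L_q(K)} .
\]
The same holds with $K_1$ on the left and $K\cap\{1/2<r<4\}$ on the right. This is the sum, over balls of radius
$\sim\rho$, of the usual interior and boundary estimates \cite[Sections IV.4, IV.5]{Ga}. The lower order terms $P$ and $\nabla u$ in those
estimates are removed by (F1), interpolation, and the absorption argument in Lemma \ref{cacc} below.

\subsection{Local solutions}

Let $B$ be a ball and let $u\in L_2(B)$ be solenoidal in $B$ and zero outside $K$. For $\re s\ge0$, we call $u$ an {\em $s$-solution
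in $B$} if $u\in H^1_{\rm loc}(B)$ and
\[
\int(su\cdot\phi+\nabla u:\nabla\phi)\,dx=0\quad\mbox{for all solenoidal }\phi\in C_0^\infty(K\cap B).
\]
Then $su-\Delta u+\nabla P=0$ in $K\cap B$ with a harmonic function $P$. We call $u$ an {\em $\infty$-solution} if instead
$\int u\cdot\phi\,dx=0$ for these $\phi$. In this section $\|\cdot\|_B$ is the $L_2(B)$ norm, and
\[
U(z,R)=R^{-3/2}\|u\|_{B(z,R)} .
\]

\begin{Le}\label{cacc}
Let $\re s\ge0$, $z\in\overline K$, and let $u$ be an $s$-solution in $B(z,R)$. Then
\[
\|\nabla u\|^2_{B(z,R/2)}\le c\,m(R)\,\|u\|^2_{B(z,R)}.
\]
If $B(z,R)\subset K$, then also $|u(z)|\le c\,U(z,R)$.
\end{Le}

\pf Let $R'<R$, $y\in\overline K$ and $B(y,Lt)\subset B(z,R')$. By (\ref{john}) and (F1), after subtracting a constant from $P$,
\[
\|P\|_{K\cap B(y,t)}\le c\big(\|\nabla u\|_{B(y,Lt)}+|s|\,t\,\|u\|_{B(y,Lt)}\big).
\]
Test the equation with $\eta^2\bar u$, where $\eta$ is a cut-off function for $B(y,t)$, and take real parts. For every $\varepsilon>0$ this gives
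\[
\|\nabla u\|^2_{B(y,t/2)}\le\varepsilon\|\nabla u\|^2_{B(y,Lt)}+c_\varepsilon\,m(t)\|u\|^2_{B(y,Lt)}.
\]
The first term is absorbed in the standard way (cf.\ \cite{GM}). Let $M<\infty$ be the supremum of $t^2\|\nabla u\|^2_{B(y,t)}$ over
$y\in\overline K$, $B(y,2t)\subset B(z,R')$. Cover $\overline K\cap B(y,t)$ by a bounded number of balls of radius $t/(4L)$ with centres in this set.
Then $M\le c\varepsilon M+c_\varepsilon(1+|s|R^2)\|u\|^2_{B(z,R)}$. Choose $c\varepsilon\le1/2$ and let $R'\to R$.

For the second assertion let $R=1$. Since $P$ is harmonic, the estimates just proved give
$|\nabla P|\le c(1+|s|)U(z,1)$ in $B(z,1/4)$. If $|s|\le1$, we apply the interior estimate for $(s-\Delta)u=-\nabla P$.
If $|s|>1$, then $v=u+s^{-1}\nabla P$ satisfies $\Delta v=sv$. Hence $|v|^2$ is subharmonic, and the mean value inequality applies. \epf

\subsection{The two limit problems}

Let $\mathcal C$ be $K$ or a dihedron. We denote by $\Lambda(\mathcal C)$ the infimum of $\re\lambda$ over all nonzero fields which are
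homogeneous of degree $\lambda$ and are $0$-solutions for $\mathcal C$ in every ball. Let $\kappa(\mathcal C)>0$ be such that
$\kappa(\kappa+1)$ is the first positive Neumann eigenvalue of $\mathcal C\cap S^2$. We define $\Lambda_0=\Lambda(K)$ and $\kappa_0=\kappa(K)$.

This agrees with the description in the introduction. Indeed, the only eigenvector of the Stokes pencil with zero velocity is
the constant pressure, which belongs to $\lambda=1$, and a generalized eigenvector for it yields a nonzero velocity of degree $1$.
We have $\Lambda_0>0$, since the strip $-1\le\re\lambda\le0$ contains no eigenvalues \cite[Chapter 5]{KMR}.

\begin{Le}\label{model}
{\em1)} The infimum $\Lambda(\mathcal C)$ is attained if it is finite. If $a<\Lambda(\mathcal C)$, every $0$-solution in $B_1$ satisfies
$U(0,t)\le c\,t^aU(0,1)$ for $t\le1$.

{\em2)} Every $\infty$-solution in $B_1$ satisfies $U(0,t)\le t^{\kappa(\mathcal C)-1}U(0,1)$ for $t\le1$.

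{\em3)} We have $\kappa(K^\theta)=\min(1,\pi/\theta)$. The number $\Lambda(K^\theta)$ is given by {\em(\ref{Lam})} and is attained by a field independent of $x_3$.
\end{Le}

\pf 1) By Lemma \ref{cacc}, the $0$-solutions form a closed subspace of $L_2(B_1)$, on which the dilations $T_tu=u(t\,\cdot)$, $t<1$, are compact.
They form a strongly continuous multiplicative semigroup. An eigenspace of $T_{1/2}$ for a nonzero eigenvalue is finite-dimensional and
invariant under all $T_t$. So it contains some $v\ne0$ with $T_tv=t^\lambda v$ for all $t$, and $v$ extends to a homogeneous solution.
Conversely, every homogeneous solution is an eigenvector. Thus $T_{1/2}$ has spectral radius $2^{-\Lambda(\mathcal C)}$. The infimum is attained
by compactness, and the estimate follows from the spectral radius formula.

2) Here $u=\nabla H$ in $\mathcal C\cap B_1$, where $H\in H^1$ is harmonic with zero Neumann data on $\partial\mathcal C$. Expansion in the Neumann
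eigenfunctions of $\mathcal C\cap S^2$ gives $H={\rm const}+\sum c_jr^{\mu_j}\phi_j$ with $\mu_j\ge\kappa(\mathcal C)$.
The gradients of the terms are orthogonal on every $\mathcal C\cap B_t$.

3) For $K^\theta$, separation of variables gives the Neumann exponents $j\pi/\theta+l$ with integers $j,l\ge0$.
Let $v$ attain $\Lambda(K^\theta)$. By Lemma \ref{cacc} for difference quotients, $\partial_3v$ is a homogeneous $0$-solution of lower degree.
Hence $\partial_3v=0$ and $\Delta v_3=\partial_3P$ is constant. If this constant is nonzero, the degree is $2$. For $\theta<\pi/2$ this case
occurs: take $v=(0,0,x_2^2-x_1^2\tan^2\frac\theta2)$, with the angle bisected by the $x_1$-axis.
If the constant is zero, the system splits into the Dirichlet problem for the harmonic function $v_3$, with least degree $\pi/\theta$, and
the plane Stokes problem. For nonzero plane flows, the least real part of the degree is at least $\pi/\theta$ if $\theta\le\pi$. For $\theta>\pi$ it is the root in
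(\ref{Lam}), which lies in $(1/2,\pi/\theta)$ (see \cite{Da}, \cite[Section 5.1]{KMR}). \epf

\subsection{Estimates which are uniform in \boldmath$s$}

We assign to each $z\in\partial K$ a type $j$, a length $\ell(z)$ and a model cone $\mathcal C$:
\[
\begin{array}{llll}
z=0:&j=0,&\ell=\infty,&\mathcal C=K,\\
z\in M_k\setminus\{0\}:&j=k,&\ell=|z|,&\mathcal C=K^{\theta_k},\\
z\in\partial K\setminus S:&j=*,&\ell=\rho(z),&\mathcal C=K^\pi .
\end{array}
\]
The exponents of the model cone are $\Lambda_j$ and $\kappa_j$, where $\Lambda_*=\kappa_*=1$.

\begin{Le}\label{decay}
Let $z$ be of type $j$, let $i\in\{0,1\}$ and $a<\min(\Lambda_j-2i,\,\kappa_j-1)$. If $\re s\ge0$ and $u$ is an $s$-solution in $B(z,R)$, $R\le\ell(z)$, then
\[
m(t)^i\,U(z,t)\le c\,(t/R)^a\,m(R)^i\,U(z,R)\quad\mbox{for }0<t\le R,
\]
with $c$ independent of $u,s,z,t,R$.
\end{Le}

\pf Put $a'=a+2i$. By Lemma \ref{model}, we can fix $\vartheta<1/(8L)$ such that, in the model cone,
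$U(0,2\vartheta)\le\frac14\vartheta^{a'}U(0,1)$ for $0$-solutions and $U(0,2\vartheta)\le\frac14\vartheta^aU(0,1)$ for $\infty$-solutions.
We claim that there is $\varepsilon>0$ such that, for $R\le\varepsilon\ell(z)$,
\begin{equation}\label{step}
U(z,\vartheta R)\le\begin{cases}\vartheta^{a'}U(z,R)&\mbox{if }|s|R^2\le\varepsilon,\\
\vartheta^aU(z,R)&\mbox{if }|s|R^2\ge1/\varepsilon.\end{cases}
\end{equation}
Suppose not. After rigid motions and dilations, we obtain copies $K^{(n)}$ of $K$ and $s_n$-solutions $u_n$ for $K^{(n)}$ in $B_1$ which
violate (\ref{step}) with $z=0$, $R=1$. Here $\|u_n\|_{B_1}=1$, and either $s_n\to0$ or $s_n\to\infty$. Moreover $K^{(n)}\to\mathcal C$, in the
sense that compact subsets of $\mathcal C$ eventually lie in $K^{(n)}$ and compact subsets of $\R^3\setminus\overline{\mathcal C}$ eventually miss it.
We may assume that $u_n\to u$ weakly in $L_2(B_1)$. By Lemma \ref{cacc}, $u$ is a $0$-solution for $\mathcal C$ in the first case and an
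$\infty$-solution in the second. Since $2^{3/2}<4$, we reach a contradiction once we show that
\begin{equation}\label{limsup}
\limsup\|u_n\|_{B_\vartheta}\le\|u\|_{B_{2\vartheta}}
\end{equation}
along a subsequence. For $s_n\to0$ this follows from Lemma \ref{cacc} and Rellich's theorem.

Let $s_n\to\infty$. Then $\|\nabla u_n\|_{B_{1/2}}\le c|s_n|^{1/2}$. Put $B'=B_{1/(2L)}$ and choose $\mathcal D_n$ as in (\ref{john}), so that
$K^{(n)}\cap B'\subset\mathcal D_n\subset K^{(n)}\cap B_{1/2}$. Let $Q_n=P_n/s_n$, where the pressure $P_n$ has mean zero in $\mathcal D_n$ and is extended by zero.
For $\phi\in L_2(\mathcal D_n)$ with mean $\phi_0$, put $\psi=\mathcal B(\phi-\phi_0)$. By (F1) and the embedding $W_0^{1,6/5}\subset L_2$,
\[
\Big|\int Q_n\phi\,dx\Big|=\Big|\int(u_n\cdot\psi+s_n^{-1}\nabla u_n:\nabla\psi)\,dx\Big|\le c\|\phi\|_{L_{6/5}}+c|s_n|^{-1/2}\|\phi\|_{L_2}.
\]
Therefore
\begin{equation}\label{equi}
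\|Q_n\|_E\le c\big(|E|^{1/3}+|s_n|^{-1/2}\big)\quad\mbox{for all measurable }E\subset B'.
\end{equation}
Since $Q_n$ is harmonic in $\mathcal D_n$, a subsequence converges locally uniformly in $B'\setminus\partial\mathcal C$. By (\ref{equi}), it converges
strongly in $L_2(B')$. The limit $Q$ satisfies $\nabla Q=-u$ in $\mathcal C\cap B'$.

Take $\eta\in C_0^\infty(B_{2\vartheta})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\vartheta$. Testing with $\eta\bar u_n/s_n$ gives
\[
\int\eta|u_n|^2dx+\frac1{s_n}\int\eta|\nabla u_n|^2dx=\int Q_n\bar u_n\cdot\nabla\eta\,dx+O(|s_n|^{-1/2}).
\]
The right-hand side tends to $\int Q\bar u\cdot\nabla\eta\,dx$. This equals $\int\eta|u|^2dx$, because $u$ is solenoidal in $B_1$ and so
$\int_{\mathcal C}\bar u\cdot\nabla(\eta Q)\,dx=0$. Since $\re(1/s_n)\ge0$, we obtain (\ref{limsup}), and (\ref{step}) is proved.

Now iterate (\ref{step}). It is unavailable in a bounded number of steps, where we use $U(z,\vartheta t)\le\vartheta^{-3/2}U(z,t)$.
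For $t\le t'\le R$, we get $U(z,t)\le c(t/t')^{a'}U(z,t')$ if $t'\le|s|^{-1/2}$, and $U(z,t)\le c(t/t')^aU(z,t')$ if $t\ge|s|^{-1/2}$.
Since $m(t)\sim t^{-2}$ in the first range and $m(t)\sim|s|$ in the second, the lemma follows. \epf

For a real vector $a=(a_0,a_1,\dots,a_N,a_*)$ and $R\ge0$, we put
\[
W_a(x,R)=(r+R)^{a_0}\,\Big(\frac{d+R}{\rho+R}\Big)^{a_*}\prod_{k=1}^N\Big(\frac{r_k+R}{r+R}\Big)^{a_k},\qquad W_a(x)=W_a(x,0).
\]
Then $W_{a+b}=W_aW_b$, and $W_a(x,R)\sim W_a(y,R)$ for $|x-y|\le cR$. If $M_k$ is an edge nearest to $x$, then $r_l\sim r$ for $l\ne k$.
Hence, up to factors depending only on $x$,
\begin{equation}\label{pow}
W_a(x,R)\ \mbox{ behaves like }\ R^{a_*},\ R^{a_k},\ R^{a_0}\ \mbox{ on }\ [d,\rho],\ [\rho,r],\ [r,\infty).
\end{equation}
The middle interval is absent if $N=0$.

\begin{Th}\label{point}
Let $i\in\{0,1\}$, $a_*<0$ and $a_j<\min(\Lambda_j-2i,\,\kappa_j-1)$ for $j=0,\dots,N$. If $x\in K$, $\re s\ge0$ and $u$ is an $s$-solution in $B(x,R)$, then
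\[
m(\rho(x))^i\,|u(x)|\le c\,\frac{W_a(x)}{W_a(x,R)}\,m(R)^i\,U(x,R).
\]
\end{Th}

\pf Let $F(t)=m(\rho+t)^iU(x,t)/W_a(x,t)$. Lemma \ref{cacc} gives $m(\rho)^i|u(x)|\le c\,W_a(x)F(\min(d,R))$.
So it suffices to prove $F(t)\le cF(t')$ for $d\le t\le t'\le R$. This is trivial when $t'/t$ is bounded. We may therefore assume that $t'\ge4t$ and that
both numbers lie in one of the intervals $[4d,\rho/4]$, $[4\rho,r/4]$, $[4r,\infty)$. Let $z$ be, respectively, a point of $\partial K$ nearest to $x$, a point of $S$ nearest to $x$,
or the origin. Its type is $*$, $k$ or $0$, and
\[
B(x,t)\subset B(z,2t)\subset B(z,t'/2)\subset B(x,t'),\qquad t'/2\le\ell(z).
\]
The inequality follows from Lemma \ref{decay} and (\ref{pow}). On the first interval $m(\rho+t)\sim m(\rho)$, and the lemma is used there with $i=0$. \epf

\section{Strong solutions of the parameter-dependent problem}

From now on $1<p<\infty$. We write $X=V^0$, and $X'$ for the space with the norm $\|w^{-1}v\|_{L_{p'}(K)}$, $p'=p/(p-1)$. Let
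\[
\mathfrak n=(3,2,\dots,2,1),\qquad\sigma=(\sigma_0,\sigma_1,\dots,\sigma_N,\sigma_*)=(\beta,\delta_1,\dots,\delta_N,0)+\mathfrak n/p .
\]
Thus $w=W_{\sigma-\mathfrak n/p}$. Inequalities between vectors are meant componentwise.

\subsection{An integral operator}

\begin{Le}\label{schur}
If $-a<\sigma<\mathfrak n+b$, then the integral operator with the kernel
\[
\mathcal K(x,y)=\frac{W_a(x)\,W_b(y)}{R^3\,W_{a+b}(x,R)},\qquad R=|x-y|+d(x)+d(y),
\]
is bounded in $X$.
\end{Le}

\pf The set of $y\in K\cap B(x,R)$ with $d(y)\sim d'$, $\rho(y)\sim\rho'$, $|y|\sim r'$ has measure at most
$c\min(d',R)\min(\rho',R)\min(r',R)$. Summing over the dyadic values of $d'$, $\rho'$, $r'$ which occur, in this order, we get
\[
\int_{K\cap B(x,R)}W_e(y)\,dy\le cR^3\,W_e(x,R)\quad\mbox{if }e>-\mathfrak n .
\]
Take $e=b-\sigma$. By (\ref{pow}) and $a+\sigma>0$,
\[
\int_K\mathcal K(x,y)W_{-\sigma}(y)\,dy\le c\sum_{l\ge0}\frac{W_a(x)}{W_{a+\sigma}(x,2^ld(x))}\le c\,W_{-\sigma}(x).
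\]
Exchanging $(x,a,\sigma)$ with $(y,b,\mathfrak n-\sigma)$ gives $\int_K\mathcal K(x,y)W_{\sigma-\mathfrak n}(x)\,dx\le c\,W_{\sigma-\mathfrak n}(y)$.
These are the two conditions of Schur's test in $L_p(K)$ for the kernel $w(x)\mathcal K(x,y)/w(y)$ and the test function $W_{-\mathfrak n/(pp')}$. \epf

\subsection{A weighted estimate for variational solutions}

Let $\mathcal V$ be the space of solenoidal fields in $H^1(\R^3)$ which vanish outside $K$. Solenoidal $C_0^\infty(K)$ fields are dense in $\mathcal V$.
To see this, cut off radially near $0$ and $\infty$ and correct the divergence by (F1) on the sets $K_R$. The errors tend to zero by Hardy's inequality,
and we are left with the known case of a bounded Lipschitz domain \cite[Section III.4]{Ga}.

For $\re s\ge0$, $s\ne0$ and $f\in L_2(K)$, let $u=G(s)f\in\mathcal V$ be the solution of
\[
\int(su\cdot v+\nabla u:\nabla v)\,dx=\int f\cdot v\,dx\quad\mbox{for all }v\in\mathcal V .
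\]
Thus $G(s)=(s+A)^{-1}\Pi$, where $\Pi$ is the Helmholtz projection in $L_2(K)$ and the Stokes operator $A$ is self-adjoint, nonnegative and injective.
Let $G_0(s)$ be the corresponding operator in $\R^3$. Both operators are symmetric for the bilinear pairing $\int f\cdot v\,dx$.
We have $|s|\|u\|^2_{L_2}+\|\nabla u\|^2_{L_2}\le2|\int f\cdot\bar u\,dx|$ and $\|u\|_{L_2(B(x,R))}\le cR\|\nabla u\|_{L_2}$. Hence
\begin{equation}\label{energy}
m(R)\,\|G(s)f\|_{L_2(B(y,R))}\le c\,\|f\|_{L_2}\quad\mbox{if $f=0$ outside }B(x,R),
\end{equation}
for all $x,y$, and the same holds for $G_0(s)$.

\begin{Th}\label{square}
Assume {\em(\ref{C0})} and {\em(\ref{Ck})}. For any finite family of numbers $s_l\ne0$, $\re s_l\ge0$, and of bounded fields $f_l$ with compact support in $K$,
\[
\Big\|\Big(\sum_l|m_{s_l}(\rho)\,G(s_l)f_l|^2\Big)^{1/2}\Big\|_X\le c\,\Big\|\Big(\sum_l|f_l|^2\Big)^{1/2}\Big\|_X ,
\]
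where $c$ depends only on $K,p,\beta,\delta$.
\end{Th}

\pf Since $\Lambda_k-2\le\kappa_k-1\le\Lambda_k$ for $k\ge1$, the hypotheses say that
\[
-\min(\Lambda_j-2,\kappa_j-1)<\sigma_j<\mathfrak n_j+\min(\Lambda_j,\kappa_j-1),\qquad j=0,\dots,N.
\]
Also $0<\sigma_*<1$. So there are vectors $a$ and $b$, admissible in Theorem \ref{point} for $i=1$ and $i=0$ respectively, with $-a<\sigma<\mathfrak n+b$.

Decompose $K$ into Whitney cubes $I$ with centres $y_I$, such that $c\,d_I\le{\rm diam}\,I\le d_I/100$, where $d_I=d(y_I)$.
The balls $I^*=B(y_I,d_I/2)$ have bounded overlap. We claim that, for bounded $f$ supported in $I$ and $x\in K$,
\begin{equation}\label{kernel}
m(\rho(x))\,\big|G(s)f(x)-1_{I^*}(x)\,G_0(s)f(x)\big|\le c\int_I\mathcal K(x,y)\,|f(y)|\,dy .
\end{equation}
If $x\notin I^*$, put $T=G(s)$ and $R=|x-y_I|/4$. Then $B(x,R)$ and $B(y,R)$ are disjoint for $y\in I$.
If $x\in I^*$, put $T=G(s)-G_0(s)$ and $R=d_I/4$. Then both balls lie in $K$.
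In either case $R\sim|x-y|+d(x)+d(y)$, and $Tf$ is an $s$-solution in $B(x,R)$. Likewise, $T\phi$ is an $s$-solution in $B(y,R)$ for every
$\phi\in L_2(K\cap B(x,R))$. Theorem \ref{point} with $i=0$ and (\ref{energy}) yield
\[
|T\phi(y)|\le c\,\frac{W_b(y)}{W_b(x,R)}\,\frac{\|\phi\|_{L_2}}{R^{3/2}\,m(R)} .
\]
Since $\int Tf\cdot\phi\,dx=\int f\cdot T\phi\,dy$, it follows that
\[
m(R)\,R^{-3/2}\|Tf\|_{L_2(B(x,R))}\le\frac c{R^3}\int_I\frac{W_b(y)}{W_b(x,R)}\,|f(y)|\,dy .
\]
Theorem \ref{point} with $i=1$ now gives (\ref{kernel}).

Write $f_l=\sum_I1_If_l$ and $F=(\sum_l|f_l|^2)^{1/2}$. By (\ref{kernel}) and Minkowski's inequality, the square function to be estimated is at most
\[
c\int_K\mathcal K(x,y)F(y)\,dy+\sum_I1_{I^*}\Big(\sum_l|m_{s_l}(\rho)\,G_0(s_l)(1_If_l)|^2\Big)^{1/2}.
\]
Lemma \ref{schur} handles the integral. The symbol of $G_0(s)$ is $(s+|\xi|^2)^{-1}({\rm Id}-\xi\otimes\xi/|\xi|^2)$, and its derivatives of order $|\alpha|$ are bounded by
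$c_\alpha(|s|+|\xi|^2)^{-1}|\xi|^{-|\alpha|}$. Therefore the kernel of $G_0(s)$ is bounded by $c/|x-y|$, and the diagonal operator $(s_lG_0(s_l))_l$ is bounded in
$L_p(\R^3,\ell^2)$ by the Hilbert space version of Mikhlin's theorem. Since $m_s(\rho)\le|s|+4d_I^{-2}$ on $I^*$, the $I$th term of the sum has $L_p$ norm at most $c\|F\|_{L_p(I)}$.
As $w\sim w(y_I)$ on $I^*$, summation over $I$ completes the proof. \epf

Thus $G(s)$ extends to a bounded operator in $X$. By truncation of $f$, the extension agrees with the original operator on $X\cap L_2(K)$, and
extensions to two admissible spaces agree on their intersection.

\subsection{Uniqueness}

\begin{Le}\label{hardy}
Let $1<q<\infty$ and $\nu=\chi(\rho)\prod r_k^{\gamma_k}$, where $\gamma_k>-2/q$ and $\chi$ is positive and nondecreasing with $\chi(2t)\le4\chi(t)$.
If $\nu\rho\nabla\varphi\in L_q(K_1)$, then there is a constant $\varphi_1$ such that
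\[
\|\nu(\varphi-\varphi_1)\|_{L_q(K_1)}\le c\,\|\nu\rho\nabla\varphi\|_{L_q(K_1)},
\]
with $c$ independent of $\varphi$ and $\chi$.
\end{Le}

\pf Remove thin neighbourhoods of the edges from $K_1$. On the remaining connected Lipschitz domain $\nu\sim\chi(1)$, and Poincar\'e's inequality
provides $\varphi_1$. Near $M_k$ we cut off $\varphi-\varphi_1$ and use polar coordinates, with radius $y\sim\rho$, in the chart at $\xi_k$.
The function $\omega(y)=\chi(y)^qy^{q\gamma_k+1}$ satisfies $\int_0^y\omega\le c\,y\,\omega(y)$. So, for $\psi$ vanishing for large $y$,
\[
\int_\varepsilon^\infty\omega|\psi|^q\,dy\le c\int_\varepsilon^\infty\omega|\psi|^{q-1}|y\psi'|\,dy .
\]
Apply H\"older's inequality, let $\varepsilon\to0$ and integrate over the other two variables. \epf

\begin{Le}\label{unique}
Assume {\em(\ref{C0}), (\ref{Ck})}, $\re s\ge0$ and $s\ne0$. If $u\in V^2\cap X$ and $\nabla P\in X$ satisfy {\em(\ref{par})} with $f=0$, $g=0$, then $u=0$.
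\end{Le}

\pf Increasing $\delta_k$ enlarges the spaces. So we may assume that $1<\sigma_k<1+\kappa_k\le2$ for $k=1,\dots,N$.
Let $\phi\in C_0^\infty(K)$ and $v=G(s)\phi$, with pressure $Q$. By Theorem \ref{square} and symmetry, $v\in X'$. Then (F3) gives
\[
m(\rho)^{-1}\big(|\nabla^2v|+\rho^{-1}|\nabla v|+|\nabla Q|\big)\in X',\quad\mbox{while}\quad m(\rho)u\in X .
\]
Hence $u\cdot\Delta v$, $v\cdot\Delta u$ and $\rho^{-1}(|u||\nabla v|+|v||\nabla u|)$ are integrable. Using cut-off functions
$\eta_n\in C_0^\infty(\R^3\setminus S)$ which equal $1$ on an exhausting sequence of sets and satisfy $|\nabla\eta_n|\le c/\rho$, we get $\int_Ku\cdot\Delta v\,dx=\int_Kv\cdot\Delta u\,dx$. Therefore
\[
\int_Ku\cdot\phi\,dx=\int_Ku\cdot\nabla Q\,dx-\int_Kv\cdot\nabla P\,dx .
\]
We show that both integrals on the right vanish. Each has the form $\int z\cdot\nabla\varphi\,dx$, where $z$ is solenoidal and zero on the faces,
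$z/\nu\in L_{q'}$ and $\nu\nabla\varphi\in L_q$. Here $(\nu,q)$ is $(1/(w\,m(\rho)),p')$ or $(w,p)$.

Lemma \ref{hardy} with $\gamma_k=-\delta_k$ or $\gamma_k=\delta_k$ gives, after scaling, constants $\varphi_R$ such that
\begin{equation}\label{poinc}
\|\nu(\varphi-\varphi_R)\|_{L_q(K_R)}\le cR\,\|\nu\nabla\varphi\|_{L_q(K_R)}
\end{equation}
uniformly in $R$. For fixed $R$, the same lemma with $\gamma_k=1-\delta_k$ or $\gamma_k=\delta_k-1$ shows that $\nu\rho^{-1}(1+|\varphi|)\in L_q(K_R)$.
Thus $\rho^{-1}|z|(1+|\varphi|)\in L_1(K_R)$, and the cut-off functions $\eta_n$ yield
\begin{equation}\label{orth}
\int_Kz\cdot\nabla\big(\chi_1(r)\varphi+\chi_2(r)\big)\,dx=0\quad\mbox{for all }\chi_1,\chi_2\in C_0^\infty(0,\infty).
\end{equation}
Let $\zeta_R=\zeta(r/R)$. By (\ref{orth}), the flux $\Phi=\int z\cdot\nabla\zeta_R\,dx$ does not depend on $R$. It is zero for $z=v\in\mathcal V$.
For $z=u$, H\"older's inequality gives $|\Phi|\le cR^{2-\sigma_0}\|wu\|_{L_p(K_R)}$, and letting $R\to0$ or $R\to\infty$ we again get $\Phi=0$. Now (\ref{orth}) implies
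\[
\int(\zeta_R-\zeta_\varepsilon)\,z\cdot\nabla\varphi\,dx=\int(\varphi-\varphi_\varepsilon)\,z\cdot\nabla\zeta_\varepsilon\,dx-\int(\varphi-\varphi_R)\,z\cdot\nabla\zeta_R\,dx .
\]
By (\ref{poinc}), the right-hand side tends to zero as $\varepsilon\to0$ and $R\to\infty$. \epf

\subsection{The divergence equation and existence of solutions}

We say that a field $h$ {\em represents} $g$ if
\[
\int_Kg\,\phi\,dx=\int_Kh\cdot\nabla\phi\,dx\quad\mbox{for all }\phi\in C_0^\infty(\R^3\setminus S).
\]
The next proof localizes the duality argument of \cite[Lemma 1.1]{KR1}.

\begin{Le}\label{lift}
There is a linear operator $E$, independent of $p,\beta,\delta$ and bounded in $X$, with the following property. If $h$ represents $g\in V^1$ and $\rho^{-2}h\in X$, then
$-\nabla\cdot Eh=g$, $Eh=0$ on $\partial K\setminus S$, and
\[
\|Eh\|_{V^2}\le c\big(\|g\|_{V^1}+\|\rho^{-2}h\|_X\big).
\]
\end{Le}

\pf Choose a smooth partition of unity $\{\chi_j\}$ on $\overline K\setminus S$, subordinate to balls of bounded overlap whose radii $\rho_j$ are a small fixed multiple of
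their distance from $S$. Let $\eta_j$ be cut-off functions equal to $1$ on the doubled balls. Choose $C^2$ domains $\mathcal D_j$ of bounded overlap with
$K\cap{\rm supp}\,\eta_j\subset\mathcal D_j\subset K$, whose diameter and distance from $S$ are $\sim\rho_j$.
Whenever the supports of $\chi_j$ and $\chi_l$ meet in $K$, choose $\psi_{jl}=\psi_{lj}\in C_0^\infty(K)$ with integral $1$, supported where $\eta_j=\eta_l=1$.
All these objects can be taken uniformly regular after dilation by $1/\rho_j$, so we write the local estimates for $\rho_j=1$.

Put
\[
c_{jl}=-c_{lj}=\int_Kh\cdot(\chi_l\nabla\chi_j-\chi_j\nabla\chi_l)\,dx,\qquad
\langle g_j,\phi\rangle=\int_K\Big(h\cdot\nabla(\chi_j\phi)-\sum_lc_{jl}\psi_{jl}\,\phi\Big)dx .
\]
The functional $g_j$ on $W^{1,p'}(\mathcal D_j)$ has norm at most $c\|h\|_{L_p(\mathcal D_j)}$. Since $\sum_lc_{jl}=\int h\cdot\nabla\chi_j\,dx$, we have
$\langle g_j,\eta_j\rangle=\langle g_j,1\rangle=0$. For $F\in L_{p'}(\mathcal D_j)$, let $Q_F$ be the pressure given by (F2) for the data $(F,0)$.
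Define $v_j\in L_p(\mathcal D_j)$ by $\int v_j\cdot F\,dx=\langle g_j,Q_F\rangle$. Then $\|v_j\|_{L_p}\le c\|h\|_{L_p(\mathcal D_j)}$, and the choice $F=\nabla\eta_j$
shows that $v_j\cdot\nabla\eta_j$ has mean zero. With $\mathcal B_j$ the operator of (F1) for $\mathcal D_j$, set
\[
Eh=\sum_j\big(\eta_jv_j-\mathcal B_j(v_j\cdot\nabla\eta_j)\big).
\]
This operator is bounded in $X$, since $w$ is comparable to a constant on each $\mathcal D_j$.

If $h$ represents $g\in V^1$, then $g_j=\chi_jg-\sum_lc_{jl}\psi_{jl}\in W^{1,p}(\mathcal D_j)$, and $\sum g_j=g$ by antisymmetry.
By Green's formula, $v_j$ is the velocity given by (F2) for the data $(0,g_j)$. Hence the $j$th term of $Eh$ vanishes on $\partial K$, has divergence $-g_j$, and
has $W^{2,p}$ norm at most $c(\|g\|_{W^{1,p}(\mathcal D_j)}+\|h\|_{L_p(\mathcal D_j)})$. Scaling back and summing gives the estimate. \epf

\begin{Th}\label{res}
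Assume {\em(\ref{C0}), (\ref{Ck})}, $\re s\ge0$ and $s\ne0$. Let $f\in X$, and let $g\in V^1$ be represented by $h$ with $m(\rho)h\in X$.
Then {\em(\ref{par})} has a solution with $u\in V^2\cap X$, $\nabla P\in X$, unique up to a constant in $P$, and
\[
\|u\|_{V^2}+|s|\,\|u\|_X+\|\nabla P\|_X\le c\big(\|f\|_X+\|g\|_{V^1}+\|m(\rho)h\|_X\big)
\]
with $c$ independent of $s$. If $g=0$, then $u=G(s)f$.
\end{Th}

\pf For $g=0$ and bounded $f$ with compact support, apply Theorem \ref{square} and then (F3) with the right-hand side $f-su$.
Such $f$ are dense in $X$. In general, take $u=Eh+G(s)\big(f-(s-\Delta)Eh\big)$. Uniqueness is Lemma \ref{unique}. \epf

\subsection{Necessity of the conditions on \boldmath$\beta$ and $\delta$}

\begin{Th}\label{nec}
Let $\beta,\delta_1,\dots,\delta_N$ be real numbers such that
\begin{equation}\label{ass}
\|m_s(\rho)\,G(s)f\|_X\le c\,\|f\|_X\quad\mbox{for all }s>0,\ f\in C_0^\infty(K).
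\end{equation}
Then {\em(\ref{C0})} and {\em(\ref{Ck})} hold.
\end{Th}

\pf By approximation, (\ref{ass}) holds for $f\in X\cap L_2$. By interpolation with change of weight, the set of $(\beta,\delta)$ satisfying (\ref{ass}) is convex.
It contains the nonempty open box (\ref{C0}), (\ref{Ck}), so it suffices to exclude the boundary of this box. We therefore assume
(\ref{C0}), (\ref{Ck}) with nonstrict inequalities, in particular $0\le\sigma_k\le2$ for $k\ge1$, and prove that they are strict.

1) {\em Passage to the dihedra.} After a rotation, $n(K-\xi_k)\to K^{\theta_k}$ as $n\to\infty$. For fixed $s>0$ and $f\in C_0^\infty(K^{\theta_k})$,
the variational solutions in these cones are bounded in $H^1(\R^3)$. By the density of solenoidal test fields, they converge weakly to the variational solution in $K^{\theta_k}$.
Scaling and Fatou's lemma show that (\ref{ass}) holds in $K^{\theta_k}$ with $w=\rho^{\delta_k}$, where $\rho$ is the distance from the axis.
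Below, $\mathcal C$ is $K$ or one of these dihedra, with the corresponding spaces, and $\mathcal C_1=\mathcal C\cap\{1<r<2\}$.

2) {\em The limit $s\to\infty$.} Since $sG(s)f\to\Pi f$ in $L_2$, the projection $\Pi$ is bounded in the norm of $X$ and, by symmetry, in that of $X'$.
Let $H\ne0$ be harmonic in $\mathcal C$, homogeneous of degree $\kappa(\mathcal C)$, with zero Neumann data. The function $\Delta(\zeta H)$ is a radial multiple of $H$,
vanishes outside $\mathcal C_1$, lies in $L_4$ and has mean zero. Put $f=\mathcal B\Delta(\zeta H)\in W_0^{1,4}(\mathcal C_1)$.
Then $|f|\le c\rho^{1/4}$, so $f\in X\cap X'\cap L_2$. The field $f-\nabla(\zeta H)$ is orthogonal to all gradients in $L_2$. Hence
\[
\nabla(\zeta H)=f-\Pi f\in X\cap X'.
\]
For $\mathcal C=K$, integrability at the origin forces $1-\kappa_0<\sigma_0<2+\kappa_0$. In $K^{\theta_k}$ we have $|\nabla H|=c\rho^{\kappa_k-1}$, and so
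$1-\kappa_k<\sigma_k<1+\kappa_k$. In particular $\sigma_k>0$.

3) {\em The limit $s\to0$.} Let $v\ne0$ be a homogeneous $0$-solution of degree $\lambda$, $\re\lambda=\Lambda(\mathcal C)$, with pressure $P$.
Since ${\rm curl}\,(v\times x)=(\lambda+2)v$, the field
\[
u=\frac{{\rm curl}\,(\zeta\,v\times x)}{\lambda+2}=\chi v-\frac{(v\cdot\nabla\zeta)\,x}{\lambda+2},\qquad\chi=\zeta+\frac{r\zeta'}{\lambda+2},
\]
belongs to $\mathcal V$ and equals $v$ in $B_1$. Let $f=-\Delta u+\nabla(\chi P)$. The terms of $f$ containing $\Delta v=\nabla P$ add up to
$(\lambda+2)^{-1}\zeta'\,(\partial_rP)\,x$, and $r\partial_rP-(\lambda-1)P$ is constant. Thus $f$ vanishes outside $\mathcal C_1$ and
\[
|f|\le c\,(1+|v|+|\nabla v|+|P|).
\]
In particular $f\in L_2$ and $Au=\Pi f$, so $G(s)f\to u$ in $L_2$ as $s\to0$. From (\ref{ass}) and its dual we obtain
\begin{equation}\label{impl}
f\in X\ \Rightarrow\ \rho^{-2}u\in X,\qquad\rho^2f\in X'\ \Rightarrow\ u\in X'.
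\end{equation}
In $K^{\theta_k}$, the field $v$ does not depend on $x_3$, and $|f|\le c(1+\rho^{\Lambda_k-1})$. So $f\in X$, and (\ref{impl}) gives $\sigma_k>2-\Lambda_k$. This proves (\ref{Ck}).

Finally let $\mathcal C=K$. By (\ref{Ck}) and Theorem \ref{point} with $s=0$, we have $w\rho^{-2}v\in L_p$ and $w^{-1}v\in L_{p'}$ on $K\cap\{1/2<r<4\}$.
Apply (F3) and Lemma \ref{hardy} with the weights $w$ and $w^{-1}\rho^2$. They show that $f\in X$ and $\rho^2f\in X'$.
By (\ref{impl}), integrability at the origin forces $2-\Lambda_0<\sigma_0<3+\Lambda_0$. \epf

\section{The time-dependent problem}

We abbreviate $L_q(\R_+,Y)$ to $L_q(Y)$. Pressures which differ by a function of $t$ are identified.

\subsection{Solvability and regularity}

\begin{Th}\label{main}
Let $1<p,q<\infty$ and assume {\em(\ref{C0}), (\ref{Ck})}. Let $f\in L_q(V^0)$ and $g\in L_q(V^1)$. Suppose that $g(\cdot,t)$ is represented by $h(\cdot,t)$ for almost all $t$, where
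$\rho^{-2}h,\ \partial_th\in L_q(V^0)$ and $h|_{t=0}=0$. Then the problem {\em(\ref{st1}), (\ref{st2})} has exactly one solution with $u\in L_q(V^2)$ and
$\partial_tu,\nabla P\in L_q(V^0)$. It satisfies
\begin{eqnarray*}
&&\|u\|_{L_q(V^2)}+\|\partial_tu\|_{L_q(V^0)}+\|\nabla P\|_{L_q(V^0)}\\
&&\qquad\le c\,\Big(\|f\|_{L_q(V^0)}+\|g\|_{L_q(V^1)}+\|\rho^{-2}h\|_{L_q(V^0)}+\|\partial_th\|_{L_q(V^0)}\Big).
\end{eqnarray*}
If $f,g,h$ satisfy the hypotheses for two choices of $(p,q,\beta,\delta)$, then the two solutions coincide.
\end{Th}

\pf Subtracting $Eh$ from $u$ reduces the problem to $g=0$, $h=0$, by Lemma \ref{lift}.
We use the multiplier theorem of Weis \cite{We}: if $Y$ is a UMD space, $\mathcal M\in C^1(\R\setminus\{0\},\mathcal L(Y))$ and the operators
$\mathcal M(\tau)$, $\tau\mathcal M'(\tau)$ form an $R$-bounded set, then $\mathcal M$ is a Fourier multiplier in $L_q(\R,Y)$, with norm controlled by the $R$-bound.
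The space $X=V^0$ is an $L_p$ space. It is therefore UMD, and $R$-boundedness in it is equivalent to the square function estimate.
So, by Theorem \ref{square}, the operators $sG(s)$ and $\rho^{-2}G(s)$, $\re s>0$, form an $R$-bounded set.

The identity $G(s)-G(s')=(s'-s)G(s)G(s')$ extends from $X\cap L_2$ to $X$. With Theorem \ref{res}, it shows that $G$ is holomorphic with values in
$\mathcal L(X,V^2\cap X)$ and that $G'=-G^2$. For $s=\gamma+i\tau$,
\[
\tau\partial_\tau(sG)=\frac{i\tau}s\big(sG-(sG)^2\big),\qquad\tau\partial_\tau(\rho^{-2}G)=-\frac{i\tau}s\,(\rho^{-2}G)(sG).
\]
Hence $sG$ and $\rho^{-2}G$ are multipliers in $L_q(\R,X)$, uniformly in $\gamma>0$.

Let $f\in C_0^\infty(\R_+,X)$ have the Laplace transform $\tilde f$, and let $u$ be the inverse Laplace transform of $G(s)\tilde f(s)$.
Then $u$ is smooth in $t$ with values in $V^2\cap X$, vanishes for $t\le0$, and solves (\ref{st1}), (\ref{st2}) with a suitable $P$. Moreover,
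\[
\|e^{-\gamma t}\partial_tu\|_{L_q(X)}+\|e^{-\gamma t}\rho^{-2}u\|_{L_q(X)}\le c\,\|e^{-\gamma t}f\|_{L_q(X)} .
\]
Let $\gamma\to0$, and apply (F3) for each $t$ with the right-hand side $f-\partial_tu$. This proves the estimate. Existence for all $f$ follows by density.

For any solution in the stated class with $g=0$, the Laplace transform $\tilde u(s)$, $\re s>0$, belongs to $V^2\cap X$ and solves (\ref{par}).
By Theorem \ref{res}, $\tilde u(s)=G(s)\tilde f(s)$. This gives uniqueness. It also gives the last assertion, since $E$ and $G(s)$ do not depend on the parameters. \epf

The hypothesis on $g$ cannot be weakened, because every solution in this class provides the representative $h=u$.
In particular, it includes the data for which solutions are constructed in \cite{KR1,KR2}.
If $N=0$ and $\beta+3/p\ne1$, Hardy's inequality allows one to normalize the pressure so that $P\in L_q(V^1)$, as in those papers.

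\begin{Co}
Let $K$ be convex. Then Theorem {\em\ref{main}} holds with $w=1$ for $1<p\le2$ and all $1<q<\infty$. If all edge angles are at most $3\pi/4$, this is true for $1<p<3$.
\end{Co}

\pf For a convex cone, $\Lambda_0\ge1$ by \cite[Theorem 5.5.5]{KMR} and $\kappa_0\ge1$ by \cite{Ma}. So (\ref{C0}) holds with $\beta=0$ for $1<p<3$.
At the edges, $\kappa_k=1$ and $\Lambda_k>1$, and $\Lambda_k\ge4/3$ if $\theta_k\le3\pi/4$. \epf

\subsection{Sharpness}

For $g=0$ and $f\in C_0^\infty(K\times\R_+)$, the finite energy solution is $u(t)=\int_0^te^{-(t-\tau)A}\,\Pi f(\tau)\,d\tau$.

\begin{Th}\label{sharp}
Let $1<p,q<\infty$, and let $\beta,\delta_1,\dots,\delta_N$ be real. The finite energy solution satisfies
\[
\|u\|_{L_q(V^2)}+\|\partial_tu\|_{L_q(V^0)}\le c\,\|f\|_{L_q(V^0)}\quad\mbox{for all }f\in C_0^\infty(K\times\R_+)
\]
if and only if {\em(\ref{C0})} and {\em(\ref{Ck})} hold.
\end{Th}

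\pf The Laplace transform of this solution is $G(s)\tilde f(s)$. Under (\ref{C0}), (\ref{Ck}) it is therefore the solution of Theorem \ref{main}.
Conversely, assume the estimate. Fix a nonzero $\psi\ge0$ in $C_0^\infty(\R_+)$, and take $f(x,t)=\psi(st)F(x)$ with $s>0$ and $F\in C_0^\infty(K)$.
Then $\tilde u(s)=s^{-1}\tilde\psi(1)\,G(s)F$, and H\"older's inequality in $t$ gives
\[
\|m_s(\rho)\,\tilde u(s)\|_X\le c\,s^{-1/q'}\big(\|\partial_tu\|_{L_q(X)}+\|\rho^{-2}u\|_{L_q(X)}\big)\le c\,s^{-1}\|F\|_X .
\]
This is (\ref{ass}), and Theorem \ref{nec} applies. \epf

\end{document}
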